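\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cmb}{SU(2)$_{\rm CMB}$}

\title{\cmb\ at two temperatures: Lorentz invariance as a cosmological attractor and dark energy without an axion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \cmb\ scenario the photon is the massless mode of a thermal SU(2) Yang-Mills theory. Lorentz invariance is restored only during the present epoch, and the ground state supplies less than one percent of the dark energy. We show that both restrictions come from giving the photons and the massive modes one temperature, an assumption which also makes the microwave sky opaque. Thermodynamical selfconsistency admits exactly one extension of the one-loop effective theory to two temperatures. In it, for every Yang-Mills scale $\Lambda$ and every finite rate of energy exchange, the Lorentz invariant critical point is a global attractor of the expansion and is never crossed. For $\Lambda=0.98$\,meV the ground state supplies all of the dark energy. Without energy exchange one then has $1+w_0=4.2\times10^{-4}\,\Delta N_{\rm eff}^{3/4}$, and today's one-loop screening mass of radio and optical photons is below $4\times10^{-21}$\,eV.
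\end{abstract}

A medium that fills the Universe defines a rest frame, unless its stress tensor is proportional to the metric and light passes through it unchanged. Hofmann proposed that the photon belongs to an SU(2) Yang-Mills theory, \cmb, whose thermal ground state has these properties at the lower end $T_c$ of the deconfining phase \cite{H05}. There the two massive vector modes $V^\pm$ become infinitely heavy. He equated $T_c$ with the present temperature $T_0$ of the cosmic microwave background (CMB) and obtained the scale $\Lambda=1.065\times10^{-4}$\,eV. This has three costs. Our epoch must coincide with a phase transition. The ground state gives only $0.36\%$ of the dark energy by the estimate in \cite{H05}, so that a Planck-scale axion has to be added. Finally, the Lorentz invariant state does not last.

Later work has kept these features. Giacosa and Hofmann found that the photon becomes massive within about $2.2$ billion years \cite{GH07}. Entropy conservation was shown to imply $T=S(z)(1+z)T_0$, with $S\to4^{-1/3}$ at large redshift $z$ \cite{H15,HH18}, and this law underlies the current \cmb\ cosmology \cite{HMB22}. Measurements of the CMB temperature at $z>0$ favor $S=1$ \cite{Tz}, and Chluba showed that photon production which changes $S$ generically distorts the spectrum \cite{Chluba}. Hofmann and Meinert maintain, however, that the measurements cannot see $S$, because thermal and directed radiation redshift differently \cite{HM23}. In all of these treatments of \cmb\ the photons and the $V^\pm$ share one temperature.

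The purpose of this paper is to remove that assumption, and the three costs with it. Our main result is that the expansion drives the $V^\pm$ and the ground state towards $T_c$ from any initial temperature in the deconfining phase, and that no finite rate of energy loss takes them across it. Their energy density and pressure tend to
\[
\rho_\infty=-P_\infty=2\lambda_c\Lambda^4,\qquad\lambda_c=13.87,
\]
and the dispersion law of the photon tends to Maxwell's. Lorentz invariance then holds to ever better accuracy at all late times, it no longer requires $T_c=T_0$, and $\rho_\infty$ can be the whole dark energy.

We take the one-loop effective theory of \cite{H05,Hrev} as our premise and do not examine its derivation from calorons. We allow its photons, which are free at this order, to have any temperature of their own, including one below $T_c$. Several ideas are borrowed. The selfconsistency condition is that of Gorenstein and Yang \cite{GY}, and its kinetic form follows Jeon and Yaffe \cite{JY}. Dark energy tied to a density-dependent mass is known from mass-varying neutrinos \cite{MaVaN}. Slow cooling of a sector that conserves its own entropy is known from \cite{CMH}, and a fluid that approaches dust plus a cosmological constant from \cite{Scherrer}. The convergence step in Sec.~3 is of Wald's type \cite{Wald}, and the inequality in Sec.~1 is a relative of the speed limits of stochastic thermodynamics \cite{SFS}.

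We proceed as follows. First we show that a common temperature is incompatible with a transparent sky. We then construct the theory at two temperatures and bound its equation of state. Next we establish the attractor, with and without thermal equilibrium among the $V^\pm$, and bound the radiative corrections to photon propagation. Finally we determine $\Lambda$, summarize, and state what remains open. We set $\hbar=c=k_B=1$.

\section{Why two temperatures?}

Follow one photon mode along a null geodesic, so that its frequency $\omega$ is proportional to $1+z$. Any Boltzmann equation for its occupation number $N$ has the form
\begin{equation}\label{kin}
\dot N=g-l,\qquad g=\alpha(1+N),\qquad l=\beta N .
\end{equation}
The rates $\alpha,\beta\ge0$ may depend in any way on the state of all other modes. They include absorption, scattering and processes with several photons. A weak beam, confined to a narrow set of modes, leaves them unchanged and is attenuated by $\exp(-\tau)$, where $\tau=\int(\beta-\alpha)\,dt$. Thermal and directed photons in the same mode are subject to the same rates.

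At a common temperature detailed balance gives $g=l$. We measure the departure from it by a number $\delta>0$ such that $g\le(1+\delta)\,l$ between the times $t_1$ and $t_2$. Put $X=\ln(1+1/N)$, which is the frequency divided by the brightness temperature. Then, whatever the interactions are,
\begin{equation}\label{opacity}
\tau\ \ge\ \frac{X_1-X_2}{\delta}-\ln\frac{1+N_2}{1+N_1}.
\end{equation}
To see this, note that $(\beta-\alpha)N(1+N)=l(1+N)-gN=l-N\dot N$ and that $l\ge\dot N/\delta$. Since $\dot X=-\dot N/[N(1+N)]$, it follows that
\[
\beta-\alpha\ \ge\ -\frac{\dot X}{\delta}-\frac{d}{dt}\ln(1+N).
\]
Integration gives \eqref{opacity}. Equality holds if $g=(1+\delta)l$ throughout, so the bound is sharp.

The single-temperature history has $X_1=X_2/S(z)$ for a photon emitted at redshift $z$ and received today. As an example, the [C\,II] line of the galaxy HFLS3 at $z=6.34$ is received at $259$\,GHz \cite{Riechers}, where $X_2=4.56$. Eq.~\eqref{Sbound} below gives $S(6.34)<0.81$. Therefore
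\begin{equation}
\tau\ \ge\ \frac{1.06}{\delta}-0.011 .
\end{equation}
Equilibrium to within one percent would mean $\tau>100$, and exact equilibrium would mean $\tau=\infty$. Conversely, $\tau\le1$ requires the gain to exceed twice the loss at some time. Since narrow lines from such sources are seen, the law of \cite{H15,HH18} cannot be maintained by near-equilibrium kinetics. This argument uses no measurement of the CMB temperature at $z>0$, and it applies even if the spectrum stays exactly Planckian.

The effective theory itself points the same way. Its one-loop photon width vanishes \cite{SHG07,LH08}, so at that order nothing ties the two temperatures together.

\section{SU(2) Yang-Mills thermodynamics at two temperatures}

For $V^\pm$ of mass $m$, energy $E=\sqrt{k^2+m^2}$ and distribution $f(k)$, the number density, energy density, pressure and scalar density are
\begin{equation}
(n,\ \varepsilon,\ p,\ \sigma)=6\int\frac{d^3k}{(2\pi)^3}\Big(1,\ E,\ \frac{k^2}{3E},\ \frac mE\Big)f .
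\end{equation}
Unless we say otherwise, $f=n_B(E/T)$ with $n_B(x)=1/(\exp x-1)$. The entropy density is then $s=(\varepsilon+p)/T$, and
\begin{equation}\label{diff}
dp=s\,dT-\sigma\,dm,\qquad d\varepsilon=T\,ds+\sigma\,dm .
\end{equation}
With $y=m/T$ one has the standard series
\begin{equation}\label{bessel}
p=\frac{3m^2T^2}{\pi^2}\sum_{j\ge1}\frac{K_2(jy)}{j^2},\quad
\sigma=\frac{3m^2T}{\pi^2}\sum_{j\ge1}\frac{K_1(jy)}{j},\quad
s=\frac{3m^3}{\pi^2}\sum_{j\ge1}\frac{K_3(jy)}{j}.
\end{equation}

We use the following published results \cite{H05,Hrev,SHG07}. At one loop the theory consists of free photons and of a second component, made of the $V^\pm$ and the ground state, which we call the \emph{medium}. Its energy density and pressure are
\begin{equation}\label{medium}
\rho_V=\varepsilon+B,\qquad P_V=p-B,\qquad B=bT,\qquad b\equiv4\pi\Lambda^3 .
\end{equation}
The mass is $m=2e|\phi|$, where $|\phi|^2=\Lambda^3/(2\pi T)$ and $e$ is the effective coupling. The evolution equation for $e$ is equivalent to
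\begin{equation}\label{evol}
\sigma\,\frac{dm}{dT}=-b .
\end{equation}
Its physical solution $m(T)$ is defined for $T>T_c=\lambda_c\Lambda/(2\pi)$. It diverges as $T\searrow T_c$, and $e\to\sqrt8\,\pi$ as $T\to\infty$. We put $\rho_\infty=bT_c=2\lambda_c\Lambda^4$. The numerical value of $\lambda_c$, which gives $b=1.168\,T_c^3$, matters only for the numbers we quote.

Two monotonicity properties will be needed. The ratio
\[
\frac{\sigma}{mT^2}=\frac3{\pi^2}\int_0^\infty dx\,x^2\,\frac{n_B(\sqrt{x^2+y^2})}{\sqrt{x^2+y^2}}
\]
is a decreasing function of $y$. Hence $\partial_T\sigma>0$, and \eqref{diff} gives $\partial_ms=-\partial_T\sigma<0$. So $s/T^3$ is also a decreasing function of $y$. At fixed $m$ these two facts read
\begin{equation}\label{mono}
T\partial_T\sigma\ge2\sigma,\qquad T\partial_Ts\ge3s .
\end{equation}

Now give the photons a temperature $T_\gamma>0$, and let $T>T_c$ be the temperature of the $V^\pm$. It may seem that we are free to choose which of the two the ground state follows. Selfconsistency leaves no such freedom.

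\medskip\noindent
\emph{Let $m(T,T_\gamma)>0$ and $B(T,T_\gamma)$ be twice continuously differentiable, and let them agree with the published functions at $T_\gamma=T$. The total energy density $\rho=\rho_\gamma+\varepsilon+B$ obeys the first law $d\rho=T_\gamma\,ds_\gamma+T\,ds$ if and only if $m=m(T)$ and $B=bT$ for all $T_\gamma$.}
\medskip

Indeed, free photons satisfy $d\rho_\gamma=T_\gamma\,ds_\gamma$. By \eqref{diff} the first law is therefore equivalent to $dB=-\sigma\,dm$. Taking the exterior derivative gives
\[
0=d\sigma\wedge dm=\partial_T\sigma\;\frac{\partial m}{\partial T_\gamma}\;dT\wedge dT_\gamma .
\]
Since $\partial_T\sigma>0$, the mass does not depend on $T_\gamma$, and then neither does $B$. Both are fixed by their values at $T_\gamma=T$. The converse is \eqref{evol}. In particular, cooling the photons below $T_c$ does not move the ground state.

We turn to the equation of state of the medium. The natural variable is its dimensionless entropy density
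\[
u=s/b .
\]
Along the solution of \eqref{evol}, Eqs.~\eqref{diff}, \eqref{medium} and \eqref{mono} give
\begin{equation}\label{key}
d\rho_V=T\,ds,\qquad dP_V=s\,dT,\qquad
T\frac{ds}{dT}=T\partial_Ts+b\,\frac{T\partial_T\sigma}{\sigma}\ \ge\ 3s+2b .
\end{equation}
As $T\searrow T_c$ the mass diverges, so $s$, $\varepsilon$ and $p$ tend to zero. Thus $u$ increases from $0$ to $\infty$ across the deconfining phase, and $\rho_V=-P_V=\rho_\infty$ at $u=0$. \emph{For every $u>0$ the following bounds hold}, where $c_s^2=dP_V/d\rho_V$ and $w=P_V/\rho_V$:
\begin{gather}
0<c_s^2\le\frac{u}{2+3u},\qquad
1<\frac{T}{T_c}\le\Big(1+\frac{3u}{2}\Big)^{1/3}\le1+\frac u2,\label{Tb}\\
u\le\frac{\rho_V}{\rho_\infty}-1\le u+\frac{u^2}{4},\qquad
0<\frac{P_V}{\rho_\infty}+1\le\frac{u^2}{4},\label{rb}\\
\frac{u}{1+u}\le1+w\le u .\label{wb}
\end{gather}
To derive them, write \eqref{key} as $0<d\ln T/du\le1/(2+3u)$. Since $c_s^2=d\ln T/d\ln u$, this is the first bound in \eqref{Tb}, and integration from $u=0$ gives the second. It follows that $0<dT/du\le T/(2+3u)\le T_c/2$. Integrating $d\rho_V=bT\,du$ and $dP_V=bu\,dT$ now gives \eqref{rb}. Finally, $1+w=Ts/\rho_V$ and $\rho_\infty u\le Ts\le\rho_\infty u(1+u/2)$. The upper bound in \eqref{wb} follows from $\rho_V\ge\rho_\infty(1+u)$, and the lower one from $\rho_V=Ts-P_V\le Ts+\rho_\infty$.

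We can now supply the estimate used in Sec.~1. In the single-temperature history $T_0=T_c$, and entropy conservation reads $\frac{4\pi^2}{45}T^3+s=\frac{4\pi^2}{45}T_c^3(1+z)^3$. By \eqref{Tb}, $s\ge\frac{2b}{3}(T^3/T_c^3-1)$. With $b=1.168\,T_c^3$ this yields
\begin{equation}\label{Sbound}
S(z)^3\le0.530+\frac{0.471}{(1+z)^3}.
\end{equation}

\section{The critical point as a cosmological attractor}

Consider an expanding, spatially flat Friedmann universe with scale factor $a$ and no bare cosmological constant. Besides the medium it contains photons and other matter, of total density $\rho_o$ and pressure $0\le P_o\le\rho_o$. If $Q$ is the power delivered to the medium per unit volume and $M$ is the reduced Planck mass, then
\begin{equation}\label{frw}
3M^2H^2=\rho_V+\rho_o,\quad
\dot\rho_V+3H(\rho_V+P_V)=Q,\quad
\dot\rho_o+3H(\rho_o+P_o)=-Q .
\end{equation}
We do not specify $Q$. We only ask that the medium lose energy at a finite rate relative to the enthalpy $Ts=\varepsilon+p$ of its quanta:
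\begin{equation}\label{rate}
Q\ \ge\ -\Gamma(t)\,(1+L)\,Ts,\qquad L\equiv\ln(1+1/u).
\end{equation}
Here $\Gamma\ge0$ is integrable over bounded time intervals, and it may exceed $H$ by any factor. By \eqref{bessel}, $L/y\to1$ at the critical point. The factor $1+L$ therefore even admits rates that diverge like the coupling $e$.

\medskip\noindent
\emph{Assume \eqref{frw} and \eqref{rate}, with any $\Lambda>0$ and any initial temperature $T_i>T_c$. Then $T$ does not reach $T_c$ in finite time. The scale factor grows at least like $\exp(H_\infty t)$, where $3M^2H_\infty^2=\rho_\infty$, and}
\begin{equation}\label{attr}
T-T_c=O(a^{-3}),\quad \rho_V-\rho_\infty=O(a^{-3}),\quad
P_V+\rho_\infty=O(a^{-6}),\quad H-H_\infty=O(a^{-3}).
\end{equation}

We first establish convergence. Put
\[
\Delta=\rho_V-\rho_\infty+\rho_o,\qquad \Pi=P_V+\rho_\infty+P_o .
\]
As long as $u>0$, both are positive by \eqref{rb}. Adding the two balance equations gives $\dot\Delta=-3H(\Delta+\Pi)\le-3H\Delta$. Consequently
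\begin{equation}\label{decay}
\rho_\infty u\le\Delta\le\Delta_i\,(a_i/a)^3,\qquad
H_\infty^2<H^2=H_\infty^2+\frac{\Delta}{3M^2}\le H_i^2 .
\end{equation}
Next we show that $u$ stays positive. By \eqref{key} the balance equation of the medium is $T(\dot s+3Hs)=Q$, so $\dot u/u\ge-3H_i-\Gamma(1+L)$. Therefore
\[
\dot L=-\frac{1}{1+u}\,\frac{\dot u}{u}\le(3H_i+\Gamma)(1+L),
\qquad
1+L(t)\le(1+L_i)\exp\int_{t_i}^t(3H_i+\Gamma)\,dt' .
\]
On every bounded time interval $u$ thus remains in a compact subset of $(0,\infty)$, and the evolution cannot end at the phase boundary. So \eqref{decay} holds at all times, and inserting it into \eqref{Tb} and \eqref{rb} gives \eqref{attr}. Moreover, $c_s^2<1$ implies $\Pi\le\Delta$. The total $\rho+3P=\Delta+3\Pi-2\rho_\infty$ is therefore negative, and the expansion accelerates, at all times after $\Delta$ has dropped below $\rho_\infty/2$.

The physical reason is that the entropy of the medium vanishes at $T_c$. For the medium, $T_c$ is unattainable in the same sense as absolute zero is for ordinary matter. The single-temperature history arrives at $T_c$ in finite time only because it violates \eqref{rate} for every admissible $\Gamma$.

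One may object that a dilute gas of $V^\pm$ need not stay in equilibrium with itself, and that reaction rates may contain high powers of $e$. The attractor survives both objections. Invert $m(T)$ and regard $B=bT(m)$ as a function of the mass. For a general isotropic distribution $f$, the mass is determined by the gap equation $\sigma[f]+B'(m)=0$, which makes kinetic theory with a variable mass conserve energy and momentum \cite{JY}. By \eqref{evol} it reads
\begin{equation}\label{gap}
\sigma[f]=\sigma_*(m),\qquad \sigma_*(m)\equiv\sigma(m,T(m)),
\end{equation}
where the right-hand side is the equilibrium expression. Now $T=T(m)$ only labels the ground state, and $\rho_V=\varepsilon[f]+B$, $P_V=p[f]-B$. The $V^\pm$ are charged under the unbroken U(1), so we let them disappear only in pairs. We assume
\begin{equation}\label{pairs}
\dot n+3Hn=R-Kn^2,\qquad 0\le K\le K_0\Big(1+\frac m{T_c}\Big)^r,\qquad \bar k\le c_0\,(m+T_c).
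\end{equation}
Here $K_0$, $r$ and $c_0$ are arbitrary positive constants, $\bar k$ is the mean momentum, and the creation rate $R\ge0$ satisfies $\int^\infty a^3R\,dt<\infty$. Free streaming is a special case.

\medskip\noindent
\emph{Along every solution of \eqref{frw}, \eqref{gap} and \eqref{pairs} with $n_i>0$, the ground state does not reach $T_c$ in finite time. Furthermore $H>H_\infty$ and $T-T_c=O(a^{-3})$, while $\rho_V-\rho_\infty$ and $P_V+\rho_\infty$ are $O(a^{-3}\ln a)$.}
\medskip

In the derivation $C_1,C_2,\dots$ are positive constants. Since $\rho_V\ge B>\rho_\infty$ and the total $\rho+P$ is nonnegative, we again have $H_\infty<H\le H_i$. Eq.~\eqref{pairs} gives $n\le C_1a^{-3}$. From $m\le E\le m+k$ and Jensen's inequality,
\begin{equation}\label{jensen}
\frac{m}{m+\bar k}\,n\ \le\ \sigma_*(m)\ \le\ n .
\end{equation}
The function $\sigma_*$ diverges as $m\to0$, because there $\sigma_*\simeq mT^2/2\propto T^{3/2}$. As $n$ is bounded, the upper bound in \eqref{jensen} forces $m\ge m_1>0$, and hence $T\le T_1\equiv T(m_1)$. In this range $E\ge(m+k)/2$ implies $\sigma_*(m)\le C_2\exp(-m/2T_1)$, while the lower bound in \eqref{jensen} implies $\sigma_*\ge C_3n$. Thus
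\begin{equation}\label{mlog}
m\le2T_1\ln(C_4/n).
\end{equation}
It follows that $Kn$ is bounded, whatever the power $r$, so that $\dot n/n\ge-3H_i-C_5$. On bounded time intervals $n$ is then bounded away from zero, $m$ is bounded by \eqref{mlog}, and $T$ stays away from $T_c$.

For the rates of convergence, use $K_2(x)=K_0(x)+2K_1(x)/x\le(1+2/x)K_1(x)$ in \eqref{bessel}. This shows that the equilibrium pressure obeys $p(m,T)\le(1+2/y)\,T\sigma_*(m)$. The lower bound on $P_V$ in \eqref{rb} says that $b(T-T_c)<p(m,T)$. With \eqref{jensen} we obtain
\[
0<B-\rho_\infty=b(T-T_c)\le(1+2T_1/m_1)\,T_1\,n=O(a^{-3}).
\]
Finally, $0\le3p[f]\le\varepsilon[f]\le n(m+\bar k)=O(a^{-3}\ln a)$ by \eqref{pairs} and \eqref{mlog}. This completes the derivation.

\section{Photon screening as a radiative correction}

We have shown that the stress tensor of the medium becomes Lorentz invariant. It remains to show that light ceases to feel the medium. From here on the $V^\pm$ are in equilibrium among themselves.

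A photon of momentum $q$ along the third axis obeys $\omega^2=q^2+G$. The one-loop screening function $G$ is real, and it involves only the distribution of the $V^\pm$ \cite{SHG07,LH08}. In dimensionful variables, Eqs.~(10) and (11) of \cite{LH08} are
\begin{gather}
G=e^2\int_{\mathcal D}\frac{d^3k}{(2\pi)^3}\Big(\frac{k_\perp^2}{m^2}-4\Big)\frac{n_B(E/T)}{E},\label{G}\\
\mathcal D=\big\{\vec k:\ |G+m^2\pm2(\omega E-qk_3)|\le|\phi|^2\ \text{for at least one sign}\big\}.\label{D}
\end{gather}
This implicit equation was solved numerically in \cite{LH08}. \emph{Every solution with $\omega,q\ge0$ satisfies}
\begin{equation}\label{Guni}
|G|\le\frac{4\pi^2}{3}\,u\,T^2 .
\end{equation}
\emph{If $m^2>|\phi|^2+2|G|$ and $\omega+q>0$, it also satisfies, with $\lambda=2\pi T/\Lambda$,}
\begin{equation}\label{Gexp}
\frac{|G|}{T^2}\le\frac{\lambda^3}{8\pi^4}\int_{x}^\infty dv\,v^3\,n_B(v),\qquad
x=\frac1T\max\Big\{\frac{m^2-|\phi|^2-|G|}{2(\omega+q)},\ \frac q2\Big\}.
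\end{equation}

To derive these bounds, use $|k_\perp^2/m^2-4|\le4E^2/m^2$ and $4e^2/m^2=|\phi|^{-2}$ in \eqref{G}:
\begin{equation}\label{Gmid}
|G|\le\frac1{|\phi|^2}\int_{\mathcal D}\frac{d^3k}{(2\pi)^3}\,E\,n_B(E/T).
\end{equation}
The integral is at most $\varepsilon/6\le Tbu/6$, and $b/|\phi|^2=8\pi^2T$. This gives \eqref{Guni}. On $\mathcal D$ we have
\[
m^2-|\phi|^2-|G|\ \le\ 2|\omega E-qk_3|\ \le\ m^2+|\phi|^2+|G| .
\]
Because $|\omega E-qk_3|\le(\omega+q)E$, the left inequality shows that $E$ is at least the first entry of the maximum in \eqref{Gexp}. Suppose next that $E\le q/2$. From $E-k_3\ge m^2/(2E)$ and $|\omega-q|\le|G|/q$ we would get
\[
2(\omega E-qk_3)=2q(E-k_3)+2(\omega-q)E\ge2m^2-|G| ,
\]
which contradicts the right inequality. Hence $E\ge xT$ on $\mathcal D$. Inserting $k^2dk\le E^2dE$ and $|\phi|^2=4\pi^2T^2/\lambda^3$ into \eqref{Gmid} gives \eqref{Gexp}.

On the attractor, \eqref{Guni} shows that $G=O(a^{-3})$ uniformly in frequency. At a fixed frequency the approach is much faster. From $L/y\to1$ and \eqref{decay} we have $y\ge(3+o(1))\ln a$, so \eqref{Gexp} yields
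\begin{equation}
|G|\le T_c^2\exp\Big[-\Big(\frac{9T_c}{4\omega}+o(1)\Big)\ln^2a\Big].
\end{equation}
Maxwell's dispersion law is thus restored faster than any power of the scale factor.

\section{Dark energy and the Yang-Mills scale}

Unscreened light requires only that $u$ be small today. It no longer fixes $\Lambda$, and we may identify $\rho_\infty$ with the measured dark-energy density $(2.24\,{\rm meV})^4$ \cite{Planck}. This gives
\begin{equation}\label{scale}
\Lambda=\Big(\frac{\rho_\infty}{2\lambda_c}\Big)^{1/4}=0.98\ {\rm meV},\qquad T_c=2.15\ {\rm meV}=25\ {\rm K}.
\end{equation}
The ground state is about nine times warmer than today's CMB.

For definite numbers we set $Q=0$, in accord with the vanishing one-loop photon width. Then $u=u_0(1+z)^3$ exactly, and \eqref{rb} becomes
\begin{equation}
0\ \le\ \frac{\rho_V(z)}{\rho_\infty}-1-u_0(1+z)^3\ \le\ \frac{u_0^2}{4}(1+z)^6 .
\end{equation}
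For $u\ll1$ the medium acts as a cosmological constant plus a little dust. For $u\gg1$ one has $y\to0$ and $s\to\frac{4\pi^2}{15}T^3$. The medium is then radiation with six polarizations and a temperature $T=\xi\,T_0(1+z)$, where the constant $\xi$ is an initial condition. With $T_0=2.7255$\,K,
\begin{equation}
\Delta N_{\rm eff}=\frac{24}{7}\Big(\frac{11}{4}\Big)^{4/3}\xi^4=13.2\,\xi^4,\qquad
u_0=\frac{4\pi^2}{15}\,\frac{(\xi T_0)^3}{b}=2.92\times10^{-3}\,\xi^3 .
\end{equation}
By \eqref{wb}, $1+w_0$ equals $u_0$ up to a relative error smaller than $u_0$. Eliminating $\xi$ therefore gives a relation with no free parameter between dark energy today and dark radiation at early times:
\begin{equation}\label{relation}
1+w_0=4.2\times10^{-4}\ \Delta N_{\rm eff}^{3/4}.
\end{equation}
The limit $\Delta N_{\rm eff}<0.3$ \cite{Planck} is met for every $\xi\le0.38$, and it implies $u_0<1.8\times10^{-4}$. The ground-state value $\rho_\infty$ then accounts for more than $99.98\%$ of $\rho_V$ today. With a common temperature, by contrast, the six extra polarizations count as $24/7$ neutrino species at nucleosynthesis, which led the authors of \cite{GH07} to invoke an enhanced Fermi coupling.

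Let us check that light is unscreened today. The first term of \eqref{bessel} and $K_3\ge K_{1/2}$ give
\[
s/T^3\ge6\,(2\pi)^{-3/2}\,y^{5/2}\exp(-y).
\]
At $y=14$ the right-hand side exceeds $2.3\times10^{-4}$, whereas today $s/T^3\le1.17\,u_0<2.2\times10^{-4}$. Since $s/T^3$ decreases with $y$, we have $m>14\,T$. In addition $T<1.0001\,T_c$ by \eqref{Tb}, $|\phi|^2<0.015\,T^2$, and $|G|<0.0024\,T^2$ by \eqref{Guni}. It follows that $x>97$ in \eqref{Gexp} whenever $\omega\le T_c/2$ or $q\ge200\,T_c$. For $x\ge97$ the right-hand side of \eqref{Gexp} is below $3.6\,x^3\exp(-x)$, and hence below $2.5\times10^{-36}$. Therefore
\begin{equation}\label{mass}
\sqrt{|G|}<4\times10^{-21}\ {\rm eV}
\end{equation}
at all frequencies up to $260$\,GHz and at all wavelengths below $2.8\,\mu$m. For comparison, the accepted limit on the photon mass is $10^{-18}$\,eV \cite{PDG}. In the infrared range between these two bands, \eqref{Guni} guarantees $\sqrt{|G|}<1.1\times10^{-4}$\,eV.

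The dispersion law also has no gap today. A solution with $q=0$ and $\omega^2=G>0$ would have $x\ge x'\equiv97\,T/\omega>1900$. Eq.~\eqref{Gexp} would then require $(97/x')^2\le3.6\,x'^3\exp(-x')$, which is false.

\section{Summary, limitations and future work}

Within the one-loop effective theory of \cmb\ we have shown that (i) the single-temperature history implies an optical depth which diverges as equilibrium is approached, (ii) the extension to two temperatures is unique, and in it the ground state follows the massive modes, (iii) the critical point is a global attractor which no finite rate of cooling can cross, so that the present epoch is not tied to a phase transition and the photon never acquires a Meissner mass, (iv) photon screening disappears along the attractor and obeys \eqref{mass} today, and (v) for $\Lambda=0.98$\,meV the ground state supplies all of the dark energy, with no axion. Item (iii) replaces the temporary stabilization of \cite{H05,GH07} by a permanent one. Item (v) raises the share of the ground state from below one percent to the whole.

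The value of $\Lambda$ is fitted, as it was in \cite{H05}. We explain neither its size nor the absence of other vacuum energy, and the small ratio $\xi$ is an initial condition. Our results give no support to the explanations of the CMB dipole and of the large-angle polarization suggested in \cite{H05}, which rely on $T_c=T_0$. The attractor has been established for homogeneous cosmologies. In internal equilibrium the medium has $c_s^2>0$, but a collisionless gas of variable mass can clump \cite{AZK}, and we have not excluded this for free-streaming $V^\pm$.

Two calculations should come next. One is the exchange term $Q$ at higher loop order, which would correct \eqref{relation} but cannot affect the attractor as long as \eqref{rate} holds. The other is the imprint on the low-frequency CMB of the epoch $u\sim1$, when screening was appreciable. This epoch lies at $1+z=u_0^{-1/3}>17$. Meanwhile the scenario can be falsified: with $Q=0$ it demands $0<1+w(z)<1.8\times10^{-4}(1+z)^3$ at all redshifts.

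\end{document}
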